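\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bra}{\langle 0|}
\newcommand{\ket}{|0\rangle}
\newcommand{\sump}{\sideset{}{'}\sum}

\begin{document}
\begin{center}
{\Large\bf Scalar products of Bethe wave functions\\[3pt]
as sums of $2^N$ determinants}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
When no Bethe equations are imposed, the scalar product of two $N$-particle
Bethe wave functions is given by the Izergin--Korepin sum of
$\binom{2N}{N}\sim 4^N/\sqrt{\pi N}$ products of determinants. The Dual Fields
representation encodes the same sum. We show that the summation over one of
the two sets of rapidities can be done explicitly, for any anisotropy and any
vacuum eigenvalues. The result is a sum of $2^N$ products of two ordinary
determinants, and Slavnov's determinant is its first term. We obtain a similar
formula for the open chain. We also prove that, for the closed chain, at least
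$2^{\lfloor N/2\rfloor}$ determinants of this kind are needed in general.
\end{abstract}

\section{Introduction.}

In the Algebraic Bethe Ansatz \cite{FT,book}, norms, form factors and
correlators are all reduced to the scalar product
\begin{equation}\label{S}
S(\mu|\lambda)=\bra C(\mu_1)\cdots C(\mu_N)B(\lambda_N)\cdots B(\lambda_1)\ket .
\end{equation}
Korepin \cite{K82} and Izergin \cite{I87} expressed it as a sum over
partitions of both sets of rapidities, with $\binom{2N}{N}$ terms. Korepin
\cite{K87} wrote this sum as the vacuum mean value of a determinant containing
Dual Fields, and Mikhailov \cite{M93} derived both representations directly
from the comultiplication. The Dual Fields do not shorten the calculation of
$S$, since taking the mean value brings back the original sum.

Later work went mainly in two directions. If one of the sets satisfies the
Bethe equations, $S$ is a single determinant \cite{Sl89}. Kostov and Matsuo
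\cite{KM} brought this determinant, in the XXX case, to a form symmetric in
all $2N$ rapidities (for the XXZ case see \cite{JB}). Without the Bethe
equations, the sum formula was extended to higher rank \cite{HLPRS,LPR} and to
non-diagonal twists \cite{BSV}, always as a sum over partitions of both sets.
There are also multiple integral representations \cite{GGS,KKN,Ga}. For generic
parameters we know of no explicit formula for (\ref{S}) with exponentially
fewer terms than that of Izergin and Korepin, and their formula is still the
one in use \cite{HJYZ}.

Here we obtain a representation of the form
\[
S(\mu|\lambda)=\sum_{\mu=\rho\sqcup\nu}
\left[\begin{array}{c}\mbox{determinant of size }|\rho|,\\
\mbox{independent of }\lambda\end{array}\right]\times
\left[\begin{array}{c}\mbox{determinant of size }2N-|\rho|\\
\mbox{in the rapidities }\lambda\cup\nu\end{array}\right]
\]
up to elementary factors; the precise statement is (\ref{main}). It has $2^N$
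terms and gives $S$ in $O(N^3 2^N)$ arithmetic operations. On the Bethe
equations every term but the first vanishes. In Section~6 we prove the
analogous formula (\ref{openmain}) for the open chain. In Section~7 we show
that the number of determinants of this kind cannot be made smaller than
$2^{\lfloor N/2\rfloor}$.

The method is to expand both Izergin determinants in the sum formula over
subsets of the same set $\mu$, and then to change the order of summation. The
expansion itself is known. For sets of equal size it is in \cite{KN,Wa}, and
for unequal sizes its rational form is the modified Izergin determinant of
\cite{GZZ,BSV}, which was used for on-shell scalar products in \cite{BS}. The
shape of the answer was suggested by the $su(2)$ argument at the end of
\cite{KM}, and by Ryser's inclusion--exclusion formula for the permanent
\cite{Ry}.

\section{Definitions.}

We use the conventions of \cite{book,M93}, with $\gamma=2i\eta$:
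\begin{equation}
f(\lambda,\mu)=\frac{\sinh(\lambda-\mu+\gamma)}{\sinh(\lambda-\mu)},\qquad
g(\lambda,\mu)=\frac{\sinh\gamma}{\sinh(\lambda-\mu)},\qquad q=e^{\gamma}.
\end{equation}
The only restriction is $\sinh\gamma\neq0$, so $q$ may be a root of unity. Note
that $f(-\lambda,-\mu)=f(\mu,\lambda)$. The operators $A,B,C,D$ are the entries
of a monodromy matrix $T(\lambda)$ for the six-vertex $R$-matrix. Entries of the
same name commute, and the normalization is such that
\begin{align}
A(\mu)B(\lambda)&=f(\mu,\lambda)B(\lambda)A(\mu)+g(\lambda,\mu)B(\mu)A(\lambda),
\label{AB}\\
C(\lambda)D(\mu)&=f(\lambda,\mu)D(\mu)C(\lambda)+g(\mu,\lambda)D(\lambda)C(\mu),
\label{CD}\\
[C(\mu),B(\lambda)]&=g(\mu,\lambda)\{A(\mu)D(\lambda)-A(\lambda)D(\mu)\}.
\end{align}
The vacuums satisfy $C\ket=0$, $\bra B=0$, $\langle0|0\rangle=1$. Both are
eigenvectors of $A(\lambda)$ and $D(\lambda)$, with arbitrary eigenvalues
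$a(\lambda)$ and $d(\lambda)$. Rapidities are in general position unless stated
otherwise.

A set of rapidities is denoted by one letter. We write $|x|$ for the number of
elements of $x$, $\Sigma x$ for their sum, and $\hat x_i=x\setminus\{x_i\}$. A
set in the argument of $f$, $a$, $d$, $B$, $C$ or another function of single
rapidities means the product over this set. For example,
$f(x,y)=\prod_{i,j}f(x_i,y_j)$. Empty products and empty determinants are equal
to $1$.

Our starting point is the sum formula \cite{K82,I87,book,M93}
\begin{equation}\label{IK}
S(\mu|\lambda)=\sum a(\lambda^a)a(\mu^a)\,d(\lambda^d)d(\mu^d)\,
f(\mu^a,\mu^d)f(\lambda^a,\lambda^d)\,K(\mu^a|\lambda^d)K(\lambda^a|\mu^d).
\end{equation}
The sum is over the partitions $\lambda=\lambda^a\sqcup\lambda^d$,
$\mu=\mu^a\sqcup\mu^d$ with $|\mu^a|=|\lambda^d|$. For $|x|=|y|=n$ the Izergin
determinant is
\begin{equation}\label{K}
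K(x|y)=\frac{\prod_{i,j}\sinh(x_i-y_j+\gamma)}
{\prod_{i<j}\sinh(x_j-x_i)\sinh(y_i-y_j)}\,
\det_{i,j}\frac{\sinh\gamma}{\sinh(x_i-y_j)\sinh(x_i-y_j+\gamma)} .
\end{equation}
The following properties are read off from (\ref{K}). The function $K$ is
symmetric in $x$ and in $y$, and $K(-x|-y)=K(y|x)$. In each variable it is
$i\pi$-antiperiodic and decreases as $e^{-|{\rm Re}\,y_j|}$ (respectively
$e^{-|{\rm Re}\,x_i|}$). Its only poles modulo $i\pi$ are simple poles at
$y_j=x_i$, where
\begin{equation}\label{resK}
K(x|y)=g(x_i,y_j)\,f(\hat x_i,x_i)f(x_i,\hat y_j)\,K(\hat x_i|\hat y_j)
+\mbox{regular}.
\end{equation}

We need one more determinant. For a set $w$ of $n$ rapidities and two functions
$\alpha,\beta$ put
\begin{equation}\label{Wdet}
W(w|\alpha,\beta)=
\frac{\det_{1\le j,k\le n}\left[\alpha(w_j)\,e^{(2k-n-1)(w_j+\gamma/2)}
+\beta(w_j)\,e^{(2k-n-1)(w_j-\gamma/2)}\right]}
{\prod_{j<k}2\sinh(w_k-w_j)} .
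\end{equation}
Expand the numerator by linearity in the rows, and use the Vandermonde formula
$\det e^{(2k-n-1)u_j}=\prod_{j<k}2\sinh(u_k-u_j)$ with $u_j=w_j\pm\gamma/2$.
Pairs with equal shifts cancel against the denominator, and each pair with
opposite shifts gives a factor $f$. Hence
\begin{equation}\label{Wsum}
W(w|\alpha,\beta)=\sum_{w=w^a\sqcup w^d}\alpha(w^a)\,\beta(w^d)\,f(w^a,w^d).
\end{equation}
This identity is familiar from the theory of Macdonald operators \cite{Mac}, and
the rational version of $W$ is the functional used in \cite{KM}.

\section{Change of the order of summation.}

For $|x|=n$ and $|y|=m$, with $n$ and $m$ arbitrary, define
\begin{equation}\label{L}
L^{\pm}(x|y)=\sum_{x=x'\sqcup x''}\left(-q^{\pm(1+m-n)}\right)^{|x'|}
f(x',x'')\,f(x'',y).
\end{equation}
Take any number $t\neq0$ and consider the sum
\begin{equation}\label{St}
\begin{split}
\tilde S=\sum\;&(-t/q)^{|\lambda^a|+|\mu^a|}\,
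a(\lambda^a)a(\mu^a)\,d(\lambda^d)d(\mu^d)\\
&\times f(\mu^a,\mu^d)f(\lambda^a,\lambda^d)\,
L^+(\mu^a|\lambda^d)\,L^-(-\mu^d|-\lambda^a).
\end{split}
\end{equation}
It runs over all partitions of $\lambda$ and $\mu$, with no condition on the
sizes. We shall see that $\tilde S$ is proportional to $S$. First we show that
it is a sum of $2^N$ products of determinants.

Put $\delta=|\lambda^d|-|\mu^a|$, so that $|\lambda^a|-|\mu^d|=-\delta$. By
definition,
\begin{align*}
L^+(\mu^a|\lambda^d)&=\sum_{\mu^a=\rho^a\sqcup\nu^a}
(-q^{\delta+1})^{|\rho^a|}\,f(\rho^a,\nu^a)\,f(\nu^a,\lambda^d),\\
L^-(-\mu^d|-\lambda^a)&=\sum_{\mu^d=\rho^d\sqcup\nu^d}
(-q^{\delta-1})^{|\rho^d|}\,f(\nu^d,\rho^d)\,f(\lambda^a,\nu^d).
\end{align*}
Thus $\tilde S$ is a sum over all partitions of $\lambda$ into two parts and of
$\mu$ into four parts. Regroup these parts as
\[
\rho=\rho^a\cup\rho^d,\qquad \nu=\nu^a\cup\nu^d,\qquad
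w^a=\lambda^a\cup\nu^a,\qquad w^d=\lambda^d\cup\nu^d .
\]
For fixed $\rho$ and $\nu$, the partitions $\rho=\rho^a\sqcup\rho^d$ and
$\lambda\cup\nu=w^a\sqcup w^d$ are arbitrary and independent of each other. Let
us check that the summand factorizes accordingly.

The vacuum eigenvalues give $a(\rho^a)d(\rho^d)\cdot a(w^a)d(w^d)$. Since
\[
f(\mu^a,\mu^d)=f(\rho^a,\rho^d)f(\rho^a,\nu^d)f(\nu^a,\rho^d)f(\nu^a,\nu^d),
\]
the product of all the functions $f$ is
\[
f(\rho^a,\rho^d)\,f(\rho^a,\nu)\,f(\nu,\rho^d)\cdot f(w^a,w^d).
\]
Finally, put $s=|\rho|$, $k=|\rho^a|$, $l=|w^a|$. Then
$|\lambda^a|+|\mu^a|=k+l$ and $\delta=N-k-l$, so the numerical factor is
\[
(-t/q)^{k+l}(-q^{\delta+1})^{k}(-q^{\delta-1})^{s-k}
=(-q^{N-1})^{s}\,(-tq^{1-s})^{k}\cdot(-tq^{-1-s})^{l}.
\]
Both inner sums are now of the form (\ref{Wsum}), and we get
\begin{equation}\label{StYZ}
\tilde S=\sum_{\mu=\rho\sqcup\nu}(-q^{N-1})^{|\rho|}\;
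Y(\rho|\nu)\;Z_{|\rho|}(\lambda\cup\nu),
\end{equation}
where
\begin{align}
Y(\rho|\nu)&=W\bigl(\rho\,\big|-tq^{1-|\rho|}\,a(\cdot)f(\cdot,\nu),\;
d(\cdot)f(\nu,\cdot)\bigr),\label{Y}\\
Z_s(w)&=W\bigl(w\,\big|-tq^{-1-s}\,a,\;d\bigr).\label{Z}
\end{align}

\section{Calculation of $L^+$ and $L^-$.}

We claim that, for $|x|=n$ and $|y|=m$,
\begin{equation}\label{Lval}
L^{\pm}(x|y)=\begin{cases}
0,& m<n,\\
e^{\pm(\Sigma y-\Sigma x)}\,K(x|y),& m=n.
\end{cases}
\end{equation}
Identities of this type are known \cite{KN,Wa,GZZ,BSV}. We give a proof because
the exact powers of $q$ matter. It is by induction on $m$, for all $n\ge m$ at
once.

Let $m=0$. For $n=0$ both sides are $1$. For $n\geq1$, formula (\ref{Wsum})
gives $L^\pm(x|\emptyset)=W(x|-q^{\pm(1-n)},1)$. In this determinant the last
column is zero for the upper sign, and the first column is zero for the lower
sign.

Let $m\geq1$. Both sides of (\ref{Lval}) are rational functions of $e^{2y_m}$,
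finite at $0$ and $\infty$, with at most simple poles at $y_m=x_i$. In
(\ref{L}) such a pole is present only in the terms with $x_i\in x''$. At the
pole, the other factors of such a term which contain $x_i$ or $y_m$ give
\[
f(x',x_i)\,f(x''\setminus\{x_i\},x_i)\,f(x_i,\hat y_m)
=f(\hat x_i,x_i)\,f(x_i,\hat y_m),
\]
which is independent of the partition. Removing $x_i$ and $y_m$ does not change
$m-n$. Therefore
\[
L^\pm(x|y)=g(x_i,y_m)\,f(\hat x_i,x_i)f(x_i,\hat y_m)\,
L^\pm(\hat x_i|\hat y_m)+\mbox{regular}.
\]
By (\ref{resK}) and the induction hypothesis, the difference of the two sides of
(\ref{Lval}) has no poles. So it does not depend on $y_m$.

To find this constant, let ${\rm Re}\,y_m\to\mp\infty$. The right-hand side of
(\ref{Lval}) tends to zero. On the left,
$f(x'',y_m)\to q^{\pm|x''|}=q^{\pm n}q^{\mp|x'|}$, and hence
\[
L^\pm(x|y)\to q^{\pm n}L^\pm(x|\hat y_m).
\]
This is zero by the induction hypothesis, because $m-1<n$. Formula (\ref{Lval})
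is proved.

\section{Determinant representation and Bethe equations.}

Return to (\ref{St}). By (\ref{Lval}), the factor $L^+$ vanishes for $\delta<0$,
and the factor $L^-$ vanishes for $\delta>0$. For $\delta=0$ their product is
\[
e^{\Sigma\lambda^d-\Sigma\mu^a}K(\mu^a|\lambda^d)\cdot
e^{\Sigma\lambda^a-\Sigma\mu^d}K(\lambda^a|\mu^d),
\]
and $|\lambda^a|+|\mu^a|=N$. Comparison with (\ref{IK}) gives
$\tilde S=(-t/q)^Ne^{\Sigma\lambda-\Sigma\mu}S$. Together with (\ref{StYZ}) this
is our main result.

\medskip\noindent
{\em For arbitrary vacuum eigenvalues and any $t\neq0$, with no Bethe equations
imposed on $\lambda$ or $\mu$,}
\begin{equation}\label{main}
\boxed{\;S(\mu|\lambda)=\Bigl(-\frac qt\Bigr)^{N}e^{\Sigma\mu-\Sigma\lambda}
\sum_{\mu=\rho\sqcup\nu}(-q^{N-1})^{|\rho|}\;
Y(\rho|\nu)\;Z_{|\rho|}(\lambda\cup\nu)\;}
\end{equation}
{\em where $Y$ and $Z$ are the determinants of sizes $|\rho|$ and $2N-|\rho|$
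defined by (\ref{Y}), (\ref{Z}) and (\ref{Wdet}).}
\medskip

For example, at $N=1$ the sum in (\ref{main}) is
\[
Z_0(\{\lambda,\mu\})-\bigl(d(\mu)-ta(\mu)\bigr)
\bigl(d(\lambda)-tq^{-2}a(\lambda)\bigr),
\]
which equals
\[
-\frac tq\Bigl[a(\mu)d(\lambda)\bigl(f(\mu,\lambda)-q\bigr)
+a(\lambda)d(\mu)\bigl(f(\lambda,\mu)-q^{-1}\bigr)\Bigr].
\]
Since $f(x,y)-q^{\pm1}=e^{\mp(x-y)}g(x,y)$, we recover
$S=g(\mu,\lambda)\{a(\mu)d(\lambda)-a(\lambda)d(\mu)\}$.

Suppose that $e^{\gamma/2}$, the exponentials of the rapidities and the values
of $a$ and $d$ are given. Then each term of (\ref{main}) takes $O(N^3)$
arithmetic operations, and $S$ takes $O(N^32^N)$, whatever the length of the
chain. If $a$ and $d$ are holomorphic, each $Z$ has a finite limit at
$\lambda_j\to\mu_j$, in which one of two coinciding rows is replaced by its
derivative. So the same count holds for off-shell norms.

The XXX case follows by multiplying $\gamma$ and the rapidities by $\epsilon$
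and letting $\epsilon\to0$ with the values of $a$ and $d$ fixed. Then $q=1$, the
exponential in (\ref{main}) disappears, $f(x,y)=(x-y+\gamma)/(x-y)$, and
\[
W(w|\alpha,\beta)=
\frac{\det_{j,k}\left[\alpha(w_j)(w_j+\gamma/2)^{k-1}
+\beta(w_j)(w_j-\gamma/2)^{k-1}\right]}{\prod_{j<k}(w_k-w_j)} .
\]

The coefficients $Y$ measure how far $\mu$ is from a solution of the Bethe
equations. Indeed,
\[
Y(\mu_j|\hat\mu_j)=d(\mu_j)f(\hat\mu_j,\mu_j)-t\,a(\mu_j)f(\mu_j,\hat\mu_j),
\]
and the vanishing of this expression is the $j$-th Bethe equation for the
transfer matrix $tA+D$. More generally, suppose that
$\mu_i-\mu_j\neq0,\pm\gamma$ modulo $i\pi$ for $i\ne j$, and that
\begin{equation}\label{BEk}
tq^{-k}\,a(\mu_j)f(\mu_j,\hat\mu_j)
=d(\mu_j)f(\hat\mu_j,\mu_j)\,f(\mu_j,\theta),\qquad j=1,\dots,N,
\end{equation}
for some set $\theta$ of $k\ge0$ numbers. These are twisted Bethe equations for
the model with $k$ additional sites of spin $1/2$. Multiply them over
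$\mu_j\in\rho^a$ and cancel the common factors:
\[
t^{|\rho^a|}a(\rho^a)f(\rho^a,\rho^d\cup\nu)
=q^{k|\rho^a|}\,d(\rho^a)f(\rho^d\cup\nu,\rho^a)f(\rho^a,\theta).
\]
Substituting this into the expansion (\ref{Wsum}) of $Y$, we get, with
$s=|\rho|$,
\begin{align*}
Y(\rho|\nu)&=d(\rho)f(\nu,\rho)\sum_{\rho=\rho^a\sqcup\rho^d}
(-q^{1+k-s})^{|\rho^a|}f(\rho^d,\rho^a)f(\rho^a,\theta)\\
&=(-q^{1+k-s})^{s}\,d(\rho)f(\nu,\rho)\,L^-(\rho|\theta).
\end{align*}
By (\ref{Lval}), {\em under the conditions (\ref{BEk}) only the subsets with
$|\rho|\le k$ contribute to (\ref{main})}. For $k=0$ one term is left:
\begin{equation}
S(\mu|\lambda)=(-q/t)^N\,e^{\Sigma\mu-\Sigma\lambda}\,Z_0(\lambda\cup\mu).
\end{equation}
This is Slavnov's scalar product \cite{Sl89} in the known symmetric form
\cite{KM,JB}.

\section{Open chain.}

Put $\chi(\lambda)=\sinh(\xi+\lambda)$, where $\xi$ is the boundary parameter.
Sklyanin's monodromy matrix \cite{Sk} for a diagonal boundary is
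\[
U(\lambda)=T(\lambda)
\begin{pmatrix}\chi(\lambda)&0\\0&\sinh(\xi-\lambda-\gamma)\end{pmatrix}
\begin{pmatrix}D(-\lambda)&-B(-\lambda)\\-C(-\lambda)&A(-\lambda)\end{pmatrix}.
\]
We denote by $\sum'_{u=\pm\lambda}$ the sum over all choices $u_j=\pm\lambda_j$,
each taken with the product of the chosen signs. From (\ref{AB}), (\ref{CD}) and
the identity
\[
\sinh(\xi-\lambda-\gamma)+g(\lambda,-\lambda)\chi(\lambda)
=f(\lambda,-\lambda)\chi(-\lambda)
\]
we find $U_{12}(\lambda)=-f(\lambda,-\lambda){\cal B}(\lambda)$ and
$U_{21}(\lambda)=f(\lambda,-\lambda){\cal C}(\lambda)$, where for a single
rapidity
\[
{\cal B}(\lambda)=\sump_{u=\pm\lambda}\chi(u)B(-u)A(u),\qquad
{\cal C}(\mu)=\sump_{v=\pm\mu}\chi(v)D(-v)C(v).
\]
We want to calculate
\[
{\cal S}(\mu|\lambda)=\bra{\cal C}(\mu_1)\cdots{\cal C}(\mu_N)\,
{\cal B}(\lambda_N)\cdots{\cal B}(\lambda_1)\ket .
\]

Introduce the symmetric function $\Phi(u)=\prod_{i<j}f(u_i,-u_j)$. We first show
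that, for two sets of the same size $n\geq1$,
\begin{equation}\label{O}
O_n\equiv\sump_{u=\pm\lambda}\ \sump_{v=\pm\mu}
\chi(u)\chi(v)\,\Phi(u)\Phi(v)\,K(-u|v)=0 .
\end{equation}
For $n=1$ we have $K(-u|v)=-\sinh\gamma/\sinh(u+v)$ and
\[
\chi(u)\chi(v)-\chi(-u)\chi(-v)=\sinh2\xi\,\sinh(u+v).
\]
So the two terms with equal signs cancel the two terms with opposite signs.

For $n>1$ regard $O_n$ as a function of $\lambda_1$. It is odd, $i\pi$-periodic,
bounded at ${\rm Re}\,\lambda_1\to\pm\infty$, and has at most simple poles. It
is symmetric in $\lambda$, so there is no pole at $\lambda_1=\lambda_j$. It is
odd in $\lambda_j$, so there is none at $\lambda_1=-\lambda_j$. At $u_1=-v_j$,
the factors from (\ref{resK}) and from $\Phi(u)\Phi(v)$ which link $u_1,v_j$ to
the other variables are
\[
f(\hat u_1,v_j)f(-\hat u_1,v_j)\,f(v_j,\hat v_j)f(v_j,-\hat v_j).
\]
They do not depend on the signs of those variables. Hence the residue is a
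multiple of $O_{n-1}$ and vanishes by induction. Thus $O_n$ is constant in
$\lambda_1$, and being odd it is zero.

Next we need the known expansions of the boundary wave functions
\cite{Wang,KKMNST}. In our conventions they read
\begin{equation}\label{bb}
\begin{split}
{\cal B}(\lambda_N)\cdots{\cal B}(\lambda_1)\ket
&=\sump_{u=\pm\lambda}\chi(u)\,a(u)\,\Phi(u)\,B(-u)\ket,\\
\bra{\cal C}(\mu_1)\cdots{\cal C}(\mu_N)
&=\sump_{v=\pm\mu}\chi(v)\,d(-v)\,\Phi(v)\,\bra C(v).
\end{split}
\end{equation}
To check the first one, apply a further operator ${\cal B}(\lambda_0)$ and use
the standard consequence of (\ref{AB}),
\begin{align*}
A(u_0)B(-u)\ket={}&a(u_0)f(u_0,-u)B(-u)\ket\\
&+\sum_j g(-u_j,u_0)\,a(-u_j)f(-u_j,-\hat u_j)\,B(u_0)B(-\hat u_j)\ket .
\end{align*}
The first term gives (\ref{bb}) for $N+1$. In the $j$-th of the other terms, the
products $B(-u_0)B(u_0)$, $a(u_j)a(-u_j)$ and
$f(u_j,-\hat u_j)f(-u_j,-\hat u_j)$ are even in $u_0$ and in $u_j$. What is left
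of the sum over these two signs is
$\sum'\chi(u_0)\chi(u_j)g(-u_j,u_0)=O_1=0$. The second expansion follows in the
same way from (\ref{CD}).

Now substitute (\ref{bb}) into ${\cal S}$ and apply (\ref{IK}) to $S(v|-u)$.
Write the partitions as $u=u'\sqcup u''$ and $v=v'\sqcup v''$, with Izergin
determinants $K(v'|-u')K(-u''|v'')$. The double-primed variables enter through
\[
\chi(u'')\chi(v'')\,\Phi(u'')\Phi(v'')\,K(-u''|v'')
\]
and through the factor
\[
a(u'')a(-u'')\,d(v'')d(-v'')\,f(u'',-u')f(-u'',-u')\,f(v',v'')f(v',-v''),
\]
which is even in each of them. By (\ref{O}), the sum over their signs vanishes
unless $u''$ and $v''$ are empty. So, with
\[
b(\lambda)=e^{\lambda}\chi(\lambda)\,a(\lambda)\,d(-\lambda),
\]
we obtain the analogue of (\ref{IK}), which has $4^N$ terms:
\begin{equation}\label{openIK}
{\cal S}(\mu|\lambda)=\sump_{u=\pm\lambda}\ \sump_{v=\pm\mu}
b(u)b(v)\,\Phi(u)\Phi(v)\,e^{-\Sigma u-\Sigma v}K(v|-u).
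\end{equation}

By (\ref{Lval}), $e^{-\Sigma u-\Sigma v}K(v|-u)=L^+(v|-u)$. Expand it by
(\ref{L}) over the partitions $\mu=\rho\sqcup\nu$, and let $v^\rho,v^\nu$ be the
corresponding parts of $v$. Then
\[
\Phi(u)\Phi(v)f(v^\rho,v^\nu)f(v^\nu,-u)
=\Phi(v^\rho)f(v^\rho,\nu)f(v^\rho,-\nu)\cdot\Phi(u\cup v^\nu).
\]
The sums over the signs in $\rho$ and in $\lambda\cup\nu$ have separated. Each
has the form ${\cal W}(w|\beta)=\sum'_{u=\pm w}\beta(u)\Phi(u)$. Since
\[
f(u_i,-u_j)=\frac{\cosh(2u_j+\gamma)-\cosh(2u_i+\gamma)}{\cosh2u_j-\cosh2u_i},
\]
the Vandermonde formula turns ${\cal W}$ into a determinant of the type used in
\cite{KMNT}:
\[
{\cal W}(w|\beta)=
\frac{\det_{j,k}\left[\beta(w_j)\cosh^{k-1}(2w_j+\gamma)
-\beta(-w_j)\cosh^{k-1}(2w_j-\gamma)\right]}
{\prod_{j<k}(\cosh2w_k-\cosh2w_j)} .
\]
We conclude that, {\em with no Bethe equations imposed,}
\begin{equation}\label{openmain}
\boxed{\;{\cal S}(\mu|\lambda)=\sum_{\mu=\rho\sqcup\nu}(-q)^{|\rho|}\;
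{\cal W}\bigl(\rho\,\big|\,b(\cdot)f(\cdot,\nu)f(\cdot,-\nu)\bigr)\;
{\cal W}(\lambda\cup\nu\,|\,b)\;}
\end{equation}

\section{The number of determinants.}

We return to the closed chain and remove the denominators of $S$:
\[
F=S(\mu|\lambda)\prod_{j<k}\sinh(\lambda_k-\lambda_j)
\prod_{j,k}\sinh(\lambda_j-\mu_k).
\]
Let $r$ be the least number of terms in a representation
\begin{equation}\label{slater}
F=\sum_{l=1}^{r}\det_{1\le j,k\le N}\psi^{(l)}_k(\lambda_j).
\end{equation}
The functions $\psi^{(l)}_k$ are arbitrary, and may depend on $\mu$ and on the
model. Slavnov's formula has this form with $r=1$, which is why the on-shell
scalar product is a KP $\tau$-function \cite{FWZ}.

Each term of (\ref{main}) gives at most one term of (\ref{slater}). Indeed, if
the rows of $Z$ belonging to $\nu$ are linearly dependent, then $Z=0$.
Otherwise a transformation of the columns, independent of $\lambda$, brings
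these rows to a unit matrix followed by zeros. An $N\times N$ determinant
remains, whose $j$-th row depends on $\lambda_j$ only. The product of
$\sinh(\lambda_k-\lambda_j)$ cancels, and the other factors can be absorbed in
the rows. Thus $r\le2^N$ in every model.

For the lower bound we use the rank method, which is standard in the theory of
tensors and arithmetic circuits \cite{NW}. Put $n=\lfloor N/2\rfloor$ and
choose $2N$ test rapidities. Form the matrix ${\cal F}$ whose rows are labelled
by their $n$-element subsets and whose columns are labelled by their
$(N-n)$-element subsets. The entry is the value of $F$ on the row subset
followed by the column subset. By the Laplace expansion, one determinant in
(\ref{slater}) contributes a matrix of rank at most $\binom Nn$. Therefore
\begin{equation}\label{rk}
{\rm rank}\,{\cal F}\le r\binom Nn .
\end{equation}

For the moment, regard the values of $(a,d)$ at the test points and at $\mu$ as
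independent variables. By (\ref{main}), the entries of ${\cal F}$ are
holomorphic in these variables and in all the rapidities, as long as the
$\mu_j$ are distinct modulo $i\pi$. So the generic rank is not less than the
rank at any special configuration. We choose the following one.

Let $\mu=x\sqcup y$ with $|x|=n$ and $x,y$ generic. Put $(a,d)=(1,0)$ on $x$ and
$(a,d)=(0,1)$ on $y$. Let $\lambda=u\sqcup v$, with $(a,d)=(0,1)$ on $u$ and
$(a,d)=(1,0)$ on $v$. Then (\ref{IK}) is zero unless $|u|=n$. In that case it
has the single term $f(x,y)f(v,u)K(x|u)K(v|y)$. By (\ref{K}), up to a nonzero
factor independent of the values of $u$ and $v$,
\begin{equation}\label{Fsp}
\begin{split}
F={}&\prod_{k,l}\sinh(v_l-u_k+\gamma)\prod_{k,j}\sinh(u_k-y_j)
\prod_{l,i}\sinh(v_l-x_i)\\
&\times\det_{i,k}P_i(u_k)\;\det_{j,l}Q_j(v_l),
\end{split}
\end{equation}
where
\begin{align*}
P_i(z)&=\prod_{i'\neq i}\sinh(x_{i'}-z)\sinh(x_{i'}-z+\gamma),\\
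Q_j(z)&=\prod_{j'\neq j}\sinh(z-y_{j'})\sinh(z-y_{j'}+\gamma).
\end{align*}

The test points are taken in $N$ pairs. For each $x_i$ we take the two points
$x_i+\sigma_i\gamma$ of type $u$. For each $y_j$ we take the two points
$y_j-\tau_j\gamma$ of type $v$. Here $\sigma_i,\tau_j\in\{0,1\}$. At
$x_i+\sigma_i\gamma$ all the $P$'s except $P_i$ vanish, and at
$y_j-\tau_j\gamma$ all the $Q$'s except $Q_j$ vanish. So (\ref{Fsp}) is zero
unless exactly one point is taken from each pair. In that case it equals, up to
a sign and nonzero factors attached to single points,
\[
\prod_{i,j}\sinh\bigl(y_j-x_i+(1-\sigma_i-\tau_j)\gamma\bigr).
\]
For sets of indices $I$ and $J$, denote by $G_{IJ}$ the same product over
$i\in I$, $j\in J$, regarded as a matrix with rows $(\sigma_i)_{i\in I}$ and
columns $(\tau_j)_{j\in J}$.

The nonzero part of ${\cal F}$ now splits into $\binom Nn$ diagonal blocks. A
block is specified by the $n$ pairs used in its rows, that is, by a set $I$ of
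indices $i$ and a set $J$ of indices $j$ with $|I|+|J|=n$. Its columns use the
complementary sets $\bar I$ and $\bar J$. After rescaling rows and columns, the
block is
\[
G_{I\bar J}\otimes G_{\bar IJ}^{\,T},\qquad
|I|\le|\bar J|,\quad |\bar I|=|J| .
\]

Let us show that $G_{IJ}$ has rank $2^{|I|}$ for generic $x,y$ whenever
$|I|\le|J|$. Fixing the surplus variables $\tau_j$ only rescales the rows, so we
may take $I=J=\{1,\dots,p\}$. Put $x_k=kR$, $y_k=kR+z$ and let $R\to+\infty$. A
factor with $i\neq j$, multiplied by $e^{-|i-j|R}$, tends to a nonzero constant
times $q^{\mp(\sigma_i+\tau_j)}$. This again only rescales rows and columns.
The factors with $i=j$ form the $p$-th tensor power of
\[
\begin{pmatrix}\sinh(z+\gamma)&\sinh z\\ \sinh z&\sinh(z-\gamma)\end{pmatrix},
\]
whose determinant is $-\sinh^2\gamma\neq0$. Hence $\det G_{IJ}$ is not
identically zero.

Every block therefore has rank $2^{|I|+|\bar I|}=2^n$, and generically
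${\rm rank}\,{\cal F}\geq2^n\binom Nn$.

It remains to realize generic data in an actual model. Rescaling $(a,d)$ at one
point does not change the rank, so only the ratios $d/a$ at the $3N$ points
matter. In the inhomogeneous spin-$1/2$ chain with $M$ sites,
$d(w)/a(w)=\prod_{l=1}^Mf(w,\theta_l)$, and
\[
\frac{\partial}{\partial\theta_l}\ln\frac{d(w)}{a(w)}
=\frac{\sinh\gamma}{\sinh(w-\theta_l)\sinh(w-\theta_l+\gamma)} .
\]
For $M\ge3N$, the Jacobian of the $3N$ logarithms with respect to
$\theta_1,\dots,\theta_{3N}$ is thus the determinant in (\ref{K}). It is not
identically zero, by (\ref{resK}). So the rapidities and the ratios together
fill an open set, and the generic rank is attained. With (\ref{rk}) this gives
the following.

\medskip\noindent
{\em For the spin-$1/2$ XXZ chain with $M\geq3N$ sites, any $\gamma$ with
$\sinh\gamma\ne0$, generic inhomogeneities and generic $\mu$,}
\begin{equation}
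2^{\lfloor N/2\rfloor}\le r\le 2^N .
\end{equation}

The lower bound concerns representations of the form (\ref{slater}) only. It
says nothing about determinants with other prefactors, such as occur at the free
fermion point, or with entries depending on several $\lambda$'s. We have not
determined the exact growth rate of $r$ between the two bounds.

\end{document}
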